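# Cancellation of the factorials in the many-body forward approximation: a finite critical field in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The forward approximation represents an eigenstate amplitude by a sum over the shortest paths in configuration space. In a many-body system these paths are factorially many. For the random-field Heisenberg chain, Pietracaprina, Ros and Scardicchio found numerically that the sum between the two Néel states nevertheless scales exponentially, and extracted a finite critical field. We prove an exponential upper bound for the random-field XXZ model in every dimension, for every anisotropy, and for all pairs of configurations at once. At distance $r$ the amplitude is at most $(Ct/h)^r$ times a random factor accounting for rare regions, whose logarithm has mean and variance $O(r)$. The critical field of the approximation is therefore at most a constant times the hopping, uniformly in the volume and the interaction. The proof rewrites the path sum as a sum over exponentially many forests, and then bounds their small denominators, including when many spins cross the same bond.

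## I. Introduction

Anderson's locator expansion [1] describes a localized eigenstate as a sum over paths, weighted by inverse energy differences. Keeping only the shortest paths gives the forward approximation (FA). Together with its relatives, it underlies the perturbative theory of many-body localization (MBL) [2–4] and is widely used to estimate the transition [5–7].

For one particle, the number of paths grows exponentially with their length $r$, and strong disorder can overcome it. For many particles, distant moves can occur in any order, and there may be as many as $r!$ paths or more. If the moves do not influence each other, the sum over their orderings collapses to a single product. Diagonal interactions spoil this identity, a mechanism related to spectral diffusion [8]. It is then unclear whether any fixed disorder suffices as $r\to\infty$.

Pietracaprina, Ros and Scardicchio [5] studied this question numerically for the amplitude between the two Néel states of Heisenberg chains with up to 20 spins. They found factorially many paths of comparable weight, strong cancellations, and a critical field $h_c=4.0\pm0.3$. The closest analytic work is that of Ros, Müller and Scardicchio [4]. For weakly interacting fermions, it sums the orderings of each diagram by an integral representation and treats the statistics of the result approximately.

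Rigorous work on the full problem has concentrated on chains. MBL has been derived from an assumption on level attraction [9–11]. Ref. [11] also exploits cancellations between orderings, covers the XXZ chain with bond disorder, and removes the assumption for an Ising chain with weak links. For the XXZ chain with site disorder alone, there are localization results in fixed energy intervals at the bottom of the spectrum [12]. In $d\ge2$, avalanche theory predicts a critical field that diverges with the volume [13,14]. To our knowledge, none of these works settles whether the FA sum is exponentially bounded.

Here we prove that it is, in all dimensions and for all initial and final configurations. The result concerns the FA itself and is not a proof of MBL.

Section II derives the forest representation. Section III treats the Néel state and states the general theorem. Section IV proves the small-denominator estimate behind it, using two probabilistic lemmas proved in the appendices.

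## II. Derivation

### A. The amplitudes and the criterion for localization

Let $\Lambda$ be a box or a torus in $\mathbb Z^d$, with $N$ sites, sides at least 4, and graph distance $|i-j|$. Consider

$$
H=-\sum_i h_is_i^z-\Delta\sum_{\langle ij\rangle}s_i^zs_j^z-t\sum_{\langle ij\rangle}\left(s_i^xs_j^x+s_i^ys_j^y\right).
\tag{1}
$$

The spins are $1/2$, the fields $h_i$ are independent and uniform in $[-h,h]$, $t>0$, and $\Delta$ is any real number. Let $E(\sigma)$ be the energy of the $s^z$ configuration $\sigma$ at $t=0$.

A *move* $i\to j$ transfers an up spin from $i$ to a neighbouring down site $j$. Its matrix element is $-J$, with $J=t/2$. For $\sigma\ne\sigma'$ of equal magnetization, let $r$ be the least number of moves joining them. The FA amplitude [5] is

$$
\Psi(\sigma,\sigma')=\sum_{\sigma=\sigma_0\to\cdots\to\sigma_r=\sigma'}\ \prod_{k=1}^r\frac{J}{E(\sigma_k)-E(\sigma)} .
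\tag{2}
$$

Following Ref. [5], set $Z_r=r^{-1}\ln|\Psi|$ and call $Z_r\ge0$ a resonance. The FA predicts localization when the probability of resonances vanishes at large $r$.

Throughout, $\langle\cdot\rangle$ is the disorder average and $\ln_+y=\max(\ln y,0)$. The letters $C,C_1,C_2,\dots$ denote constants depending only on $d$, and $C$ may change from line to line.

### B. Shortest paths and heaps

For a move $v=(i\to j)$, define its position $p_v=i$ and its vector $a_v=e_i-e_j$. It changes the energy by

$$
x_v=a_v\cdot\mathbf h+\tfrac{\Delta}{2}\,b_v,\qquad b_v\in\mathbb Z,\quad |b_v|\le4d,
\tag{3}
$$

where $\mathbf h=(h_i)_{i\in\Lambda}$ and $b_v$ depends on the spins next to the bond. For a set $Q$ of moves, $a(Q)$, $b(Q)$ and $x(Q)$ denote the sums over $Q$.

**Lemma 1.** *For every shortest path there is a function $\varphi:\Lambda\to\mathbb Z$ with $\varphi_j-\varphi_i=1$ for each of its moves $i\to j$.*

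*Proof.* Call a *flow* any multiset of directed bonds whose vectors add up to $n_\sigma-n_{\sigma'}$, where $n_\sigma$ is the indicator of the up spins. The moves of a path form a flow.

Conversely, a flow with $m$ bonds yields a path of length at most $m$. Delete its directed cycles and take a maximal directed path in what remains. The first site has no incoming bond, so it is up in $\sigma$. The last has no outgoing bond, so it is down. Some bond in between is therefore an allowed move. Perform it, remove it from the flow, and repeat. Thus a shortest path gives a flow of minimal size.

Now give length $+1$ to each directed bond of $\Lambda$, and add an arc of length $-1$ opposite to each move. A simple cycle of negative length would give a smaller flow. Hence the directed distance $\varphi$ from a fixed site is well defined. For each move it satisfies $\varphi_j\le\varphi_i+1$ and $\varphi_i\le\varphi_j-1$. ∎

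For every set $Q$ of moves of the path, the lemma gives

$$
-\varphi\cdot a(Q)=|Q| .
\tag{4}
$$

So $a(Q)\neq0$ for nonempty $Q$, and all denominators below are almost surely nonzero.

The flow also has no directed cycles. It therefore splits into self-avoiding walks, one starting from each site of

$$
S(\sigma,\sigma')=\{i:\ i\text{ is up in }\sigma\text{ and down in }\sigma'\}.
$$

In particular $|S|\le r$. List the steps of these walks, recording for each its direction and whether it ends its walk. This shows that at most $(4d)^r$ flows occur in (2).

Two bonds, or moves on them, *interact* if they contain sites at distance at most one. A bond interacts with at most $\kappa=8d^2$ bonds, itself included. Consecutive noninteracting moves can be exchanged without changing their energies (3).

The paths related by such exchanges are the linear extensions of a partial order $P$ on the $r$ moves, called a *heap* [15]. The order is generated by declaring $u<v$ when $u$ and $v$ interact and $u$ occurs first.

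The Hasse diagram of $P$ joins only interacting moves, whose positions are at distance at most 3. Moves on one bond are totally ordered, so the diagram has degree at most $D=2\kappa$.

Given the flow, a heap is fixed by the interleaving of the moves on each pair of interacting bonds. Two bonds carrying $n$ and $n'$ moves allow at most $2^{n+n'}$ interleavings. Hence each flow supports at most $2^{\kappa r}$ heaps.

### C. From orderings to forests

A heap contributes $J^r\Phi_P$ to (2), where

$$
\Phi_P=\sum_{\text{linear extensions }w}\ \prod_{k=1}^r\frac1{x_{w_1}+\dots+x_{w_k}} .
$$

Such sums are Laplace transforms of cones [4,16]. The next lemma is a polyhedral analogue of Gaudin's spanning-tree method for perturbation theory [17]. In a rooted forest, $T_v$ denotes the set consisting of $v$ and its descendants.

**Lemma 2.** *There are a collection of rooted spanning forests $\mathcal F$ of the undirected Hasse diagram of $P$, and signs $\epsilon_{\mathcal F}=\pm1$, depending only on $P$, such that*

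$$
\Phi_P=\sum_{\mathcal F}\epsilon_{\mathcal F}\prod_{v\in P}\frac1{x(T_v)} .
\tag{5}
$$

*Proof.* This is an identity of rational functions of the $x_v$, so take them positive. Splitting the integral according to the order of the coordinates gives

$$
\Phi_P=\int_{\mathcal C}e^{-x\cdot\tau}\,d\tau,\qquad 
\mathcal C=\{\tau:\ \tau_v\ge0,\ \ \tau_u\ge\tau_v\text{ whenever }v\text{ covers }u\}.
$$

Relax these inequalities to $\tau_v\ge-\eta_v$ and $\tau_u-\tau_v\ge-\eta_{uv}$, with generic positive $\eta$. This gives a simple polyhedron $\Pi$ with recession cone $\mathcal C$.

We use Brion's formula [18]. Let $\Pi\subset\mathbb R^r$ be a full-dimensional simple polyhedron containing no line. If the integral converges and no denominator vanishes, then

$$
\int_\Pi e^{-x\cdot\tau}d\tau=\sum_{\text{vertices }z}e^{-x\cdot z}\,\frac{|\det(g_1,\dots,g_r)|}{\prod_k x\cdot g_k},
$$

where the $g_k$ point along the edges leaving $z$.

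At a vertex of our polyhedron, $r$ linearly independent constraints are tight. They form a rooted spanning forest: tight constraints $\tau_v=-\eta_v$ mark the roots, and the others give the edges. Distinct vertices give distinct forests.

Releasing the constraint that attaches $v$ to its parent, or makes it a root, translates all coordinates in $T_v$ together. The edge directions are thus $\pm\mathbf 1_{T_v}$. Their matrix is triangular, with determinant $\pm1$. Scaling all the $\eta$ to zero proves (5). ∎

A forest is specified by choosing, for each move, a parent or no parent. We obtain

$$
\Psi(\sigma,\sigma')=J^r\sum_{P,\mathcal F}\pm\prod_{v}\frac1{x(T_v)},
\qquad
\#\{\text{terms}\}\le\big[4d\,2^\kappa(D+1)\big]^r .
\tag{6}
$$

No further cancellations will be needed.

## III. Results

### A. Warming up: the Néel state

When no site is used twice, (6) can be combined directly with fractional moments [19].

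**Proposition 1.** *Let $\sigma,\sigma'$ be the two Néel states of a torus with even sides, so that $r=N/2$. Put $K=2d(4d-1)^2$. For every $\Delta$ and $0<s<1$,*

$$
\langle|\Psi|^s\rangle\le\left[\frac{K}{1-s}\Big(\frac Jh\Big)^s\right]^r .
\tag{7}
$$

*In particular, the probability of a resonance decays exponentially in $r$ if $h>eJ$ and $h>eKJ\ln(h/J)$.*

*Proof.* The flows are dimer coverings, of which there are at most $(2d)^r$. Each dimer interacts with at most $4d-2$ others.

A heap is an acyclic orientation of this interaction graph. It is determined by its out-degrees, because two orientations with equal out-degrees differ by reversing directed cycles. So there are at most $(4d-1)^r$ heaps per covering. There are also at most $(4d-1)^r$ forests per heap.

The field $h_{p_v}$ appears only in the denominators of $v$ and of its ancestors, with coefficient one. Integrate these fields starting from the roots, using $\langle|h_i+y|^{-s}\rangle\le h^{-s}/(1-s)$ for all real $y$. Since $|\sum y_k|^s\le\sum|y_k|^s$, we get (7). Finally choose $1-s=1/\ln(h/J)$ and apply Markov's inequality. ∎

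This condition has the form of the Bethe lattice criterion recalled in Ref. [5], with a finite effective connectivity $K$.

### B. Arbitrary configurations

In general, many spins cross the same bond. For example, when a domain wall in a chain melts, the central bond can be used $\sqrt r$ times. The denominators are then linearly dependent, and $r$ can greatly exceed the number of random fields. The integration above fails, but the exponential bound survives.

**Theorem.** *For every $d\ge1$ there is a constant $C=C(d)$ with the following property. For all $\Lambda,h,t,\Delta$ there are random variables $\zeta_i\ge0$, $i\in\Lambda$, such that almost surely, for all pairs $\sigma,\sigma'$ simultaneously,*

$$
|\Psi(\sigma,\sigma')|\le\Big(\frac{Ct}{h}\Big)^{r}\exp\Big(\sum_{i\in S(\sigma,\sigma')}\zeta_i\Big).
\tag{8}
$$

*They satisfy*

$$
\langle\zeta_i\rangle\le C,\qquad
\operatorname{Var}\Big(\sum_{i\in S}\zeta_i\Big)\le C|S|\quad\text{for every fixed }S\subset\Lambda .
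\tag{9}
$$

**Corollary.** *(a) There is $h_*=C(d)\,t$ such that, for each pair $\sigma,\sigma'$,*

$$
\langle Z_r\rangle\le\ln(h_*/h),\qquad \mathbb P\big(Z_r>\ln(h_*/h)\big)\le C/r .
$$

*(b) For each $\varepsilon>0$ there is $h_*(\varepsilon)=C(d,\varepsilon)\,t$ such that, with probability at least $1-C/N$, all pairs at distance $r\ge\varepsilon N$ satisfy $|\Psi|\le(h_*(\varepsilon)/h)^r$.*

*Proof.* For (a), use $|S|\le r$, (9) and Chebyshev's inequality. For (b), with the stated probability, $\sum_{i\in\Lambda}\zeta_i\le(C+1)N\le(C+1)r/\varepsilon$. ∎

Thus for $h>h_*(\varepsilon)$, with high probability, no initial state at any energy has a resonance at macroscopic distance.

The form of (8) is optimal. Take $r$ up spins in a down background, away from the boundary and at mutual distances at least 5, and move each by one step. For every $\Delta$, the amplitude factorizes as $\prod J/(h_i-h_j)$. Its modulus is at least $(t/4h)^r$. So for $\varepsilon<5^{-d}$ and boxes with large sides, the critical field in (b) lies between $t/4$ and $C(d,\varepsilon)\,t$.

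The random factor cannot be dropped either. The smallest $|h_i-h_j|$ over bonds is typically of order $h/N$, so the largest amplitude at $r=1$ grows with the volume.

## IV. The structure of the small denominators

Fix a tree $T$ of a forest in (6), and put

$$
X_v=x(T_v),\qquad Y_v=\ln_+\frac h{|X_v|}.
$$

We must bound $\sum_vY_v$ by a multiple of $|T|$, up to rare regions.

The following heuristic explains the difficulty. A cluster of $\ell$ moves can be chosen in exponentially many ways, so its denominator can be as small as $e^{-C\ell}$. The counting of Siegel and Bryuno [20] then costs $C|T|$ at each dyadic scale, and the total is again factorial. We instead treat linearly independent denominators jointly across scales. We then show that when many denominators are dependent, the cluster has a much shorter description.

### A. Cells, regions and blocks

A *piece* is a connected subset $Q$ of $T$. Its *top* is its vertex closest to the root. Its *holes* are the vertices outside $Q$ whose parents are in $Q$. Thus

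$$
x(Q)=X_{\mathrm{top}(Q)}-\sum_{\text{holes }w}X_w .
\tag{10}
$$

Define its *cost* by

$$
c(Q)=\sqrt{|Q|}+\sum_i\sqrt{|a(Q)_i|}+\min\sum_{j=1}^{k}\big(1+|q_j-q_{j-1}|\big)^{1/4}.
\tag{11}
$$

The minimum runs over *tours*, meaning sequences of sites with $q_0=q_k=p_{\mathrm{top}(Q)}$ that visit the whole support of $a(Q)$. Every cost is at least 1, and a single vertex costs less than 6.

We work with a partition of $T$ into pieces called *cells*, each with at most $D$ holes. Initially the cells are the vertices, and later some will be merged. The tops of the cells are called *marked*.

A *region* is a piece that is a union of cells. Its *mass* $M(Q)$ is the sum of the costs of its cells. We write $Q^\circ$ for its marked vertices other than its top.

The only probabilistic input is the following pair of lemmas, proved in Appendices A and B. We abbreviate $\xi_{p_v}$ to $\xi_v$.

**Lemma 3.** *There are a constant $\beta=\beta(d)$ and random variables $\xi_i\ge0$, the same for all configurations, trees and partitions, with the following property. Let $Q$ be a region. Let each of $Q_1,\dots,Q_m$ have the form $Q\cap T_u$ or $Q\setminus T_u$, for some marked $u\in Q$. If the vectors $a(Q_j)$ are linearly independent, then for every marked $v\in Q$,*

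$$
\sum_{j=1}^m\ln_+\frac h{|x(Q_j)|}\le\beta M(Q)+\xi_v .
\tag{12}
$$

**Lemma 4.** *There are $\rho_i\ge0$ satisfying the bounds (9) such that $\sum_{j\in\gamma}\xi_j\le C(\ell+\rho_i)$ for every self-avoiding walk $\gamma$ of $\ell$ sites starting at $i$.*

The rest of this section is deterministic. A *block* is a region of one of three kinds:

- a single cell;
- a region without holes;
- a region with top $u$ and exactly one hole $w$, such that $|X_v|\ge\min(|X_u|,|X_w|)$ for every marked $v$ on the tree path between $u$ and $w$.

Let $B$ be a block and $v\in B^\circ$. One of the sets $B\cap T_v$ and $B\setminus T_v$, call it $B_v$, satisfies $|x(B_v)|\le2|X_v|$. Indeed, if $v$ is not an ancestor of a hole, then $x(B\cap T_v)=X_v$. Otherwise the two sums are $X_v-X_w$ and $X_u-X_v$.

Since $a(B_v)\ne0$, Lemma 3 gives

$$
Y_v\le(\beta+1)M(B)+\xi_v .
\tag{13}
$$

Suppose next that $V\subset B^\circ$, and that $a(B)$ and the vectors $a(B\cap T_v)$, $v\in V$, are linearly independent. Then so are the $a(B_v)$. As $|V|\le M(B)$,

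$$
\sum_{v\in V}Y_v\le(\beta+1)M(B)+\sum_{v\in V}\xi_v .
\tag{14}
$$

**Lemma 5.** *A region $Q$ with $q$ holes is a disjoint union of at most $1+3Dq$ blocks.*

*Proof.* The case $q=0$ is immediate. Otherwise, call a cell *branching* if at least two of its holes $w$ have a hole of $Q$ in $T_w$. There are at most $q-1$ branching cells.

Removing them leaves at most $1+D(q-1)$ regions. Each has at most one hole, since paths toward two holes would separate at a branching cell.

If such a region is not a block, cut it at the marked vertex with the smallest $|X_v|$ between its top and its hole. Both parts are blocks. The total number is at most $q-1+2[1+D(q-1)]\le1+3Dq$. ∎

### B. Blocks that cannot be compressed

Call a block *taut* if $c(B)>M(B)/2$. Single cells are taut.

**Lemma 6.** *If every block contained in the block $B$, including $B$ itself, is taut, then*

$$
\sum_{v\in B^\circ}Y_v\le C_2M(B)+C_1\sum_{v\in B^\circ}\xi_v .
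\tag{15}
$$

*Proof.* We use induction on the number of cells. For one cell there is nothing to prove. So assume $B$ has at least two cells, and hence at most one hole. Write $M=M(B)$.

*Step 1: an exchange procedure.* We maintain a partition of $B$ into regions, each *live* or *dead*. Live regions carry coefficients $\lambda_Q\ge0$. Their vectors $a(Q)$ are linearly independent, and

$$
\sum_{Q\text{ live}}\lambda_Q\,a(Q)=a(B),\qquad
\sum_{Q\text{ live}}\lambda_Q\,M(Q)\le M .
\tag{16}
$$

At the start $B$ is live, with $\lambda_B=1$.

Examine the vertices $v\in B^\circ$ in order of increasing $|X_v|$. If $v$ lies in a dead region, *skip* it. If it lies in a live region $Q$, *cut* that region into $Q\cap T_v$ and $Q\setminus T_v$, and give both parts the coefficient $\lambda_Q$. This preserves (16). If the live vectors remain independent, call the cut *free*.

Otherwise they satisfy a relation $\sum\mu_Qa(Q)=0$, unique up to scale. We eliminate one of them as in Carathéodory's theorem. By (4), the $\mu_Q$ take both signs. Choose the overall sign so that $\sum\mu_QM(Q)\ge0$. Replace $\lambda$ by $\lambda-\theta\mu$, with the largest $\theta\ge0$ that keeps all coefficients nonnegative. Some region with $\mu_Q>0$ now has coefficient zero. Declare one such region dead. This restores independence, preserves (16), and leaves the span of the live vectors unchanged.

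At all times, that span is generated by $a(B)$ and the vectors $a(B\cap T_v)$ of the cuts made so far. The free cuts are exactly those that enlarge it, so they satisfy the hypothesis of (14).

At the end, every live region is a single cell. Let $n\ge1$ be their number and $I\ge n$ their total mass.

*Step 2: a fixed fraction of the mass survives.* By (4) and (16), $|B|=\sum\lambda_Q|Q|$, summed over live cells. Subadditivity of the square root and the Cauchy–Schwarz inequality give

$$
\sqrt{|B|}+\sum_i\sqrt{|a(B)_i|}\le\sum_{Q\text{ live}}\sqrt{\lambda_Q}\,c(Q)\le\sqrt{IM}.
$$

The support of $a(B)$ lies in the union of the supports of the live vectors. To build a tour, walk around the tree formed by the cells of $B$, starting from the top and crossing each edge twice. An edge from a cell $U$ to a child cell joins tops whose positions are at distance at most $3|U|$.

Keep only the starting point, the first visit to each live cell, and the final point. This gives $n+1$ jumps, whose lengths $L_j$ satisfy

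$$
\sum_j\sqrt{L_j}\le2D\sum_U\sqrt{3|U|}\le4DM .
$$

Therefore

$$
\sum_j(1+L_j)^{1/4}\le\sqrt{(n+1)(n+1+4DM)}\le C\sqrt{IM}.
$$

Inserting the optimal tours of the live cells adds at most $I\le\sqrt{IM}$. Hence $c(B)\le C\sqrt{IM}$. Since $B$ is taut,

$$
I\ge\delta M,\qquad\delta=\delta(d)>0 .
\tag{17}
$$

*Step 3: the cut vertices.* The free cuts are bounded by (14). Each other cut $v$ kills one region $Q$, and these regions are disjoint.

At most two dead regions share their top or a hole with $B$. For the corresponding cuts we use (13).

For any other dead region $Q$, its top and its holes were all cut no later than $v$. There are at most $DM(Q)$ holes, so (10) gives $|x(Q)|\le[1+DM(Q)]\,|X_v|$. Lemma 3, applied to the single set $Q$, yields

$$
Y_v\le(\beta+D)M(Q)+\xi_{\mathrm{top}(Q)} .
$$

These tops are distinct cut vertices. Summing,

$$
\sum_{v\text{ cut}}Y_v\le CM+2\sum_{v\text{ cut}}\xi_v .
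\tag{18}
$$

*Step 4: the skipped vertices.* Split each dead region $Q$ into blocks by Lemma 5. If $Q$ has $q$ holes, this creates at most $3Dq$ *new tops*.

A new top $v$ was examined after $Q$ died. Hence $Y_v\le Y_w$ for every hole $w$ of $Q$ that is a cut vertex. If $Q$ has such a hole, at least half of its holes are cut vertices. Its new tops then contribute at most $6D\sum_wY_w$, summed over those holes. Each cut vertex is a hole of only one region.

If $Q$ has new tops but no such hole, its only hole is that of $B$. This happens for at most one region, and we bound its at most $3D$ new tops by (13).

Let $V$ consist of the cut vertices and the new tops. With (18), we obtain

$$
\sum_{v\in V}Y_v\le C_1M+C_1\sum_{v\in V}\xi_v ,
$$

where $C_1$ does not depend on $C_2$.

The remainder $B^\circ\setminus V$ is the disjoint union of the sets $(B')^\circ$, over the blocks $B'$ just constructed. These blocks are smaller than $B$ and satisfy the hypothesis of the lemma. By (17), their total mass is at most $(1-\delta)M$. The induction hypothesis now gives (15) with $C_2=C_1/\delta$. ∎

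### C. Merging cells and proof of the Theorem

**Proposition 2.** *Every tree in (6) satisfies $\sum_{v\in T}Y_v\le C\sum_{v\in T}(1+\xi_v)$.*

*Proof.* Start with single vertices as cells, so that $M(T)\le6|T|$.

If some block is not taut, choose such a block $B$ with the fewest cells. It is not a single cell, so it has at most one hole. Removing its top cell leaves at most $D$ regions, each with at most one hole. By Lemma 5 these split into at most $D(1+3D)$ blocks. Lemma 6 applies to all of them, by the minimality of $B$. Bounding their tops by (13), we find

$$
\sum_{v\in B^\circ}Y_v\le CM(B)+C\sum_{v\in B^\circ}\xi_v .
$$

Now merge $B$ into one cell, so that the vertices of $B^\circ$ cease to be marked. This lowers $M(T)$ by $M(B)-c(B)\ge M(B)/2$.

Repeat until all blocks are taut. The masses of the merged blocks add up to at most $12|T|$. Finally, apply Lemma 6 to the block $T$, and bound its root by Lemma 3 with $Q_1=Q=T$. Every vertex has been counted exactly once. ∎

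*Proof of the Theorem.* By Proposition 2, each term in (6) has modulus at most

$$
\Big(\frac Jh\Big)^r\exp\Big(Cr+C\sum_v\xi_{p_v}\Big).
$$

The moves split into self-avoiding walks, one from each site of $S(\sigma,\sigma')$, of total length $r$. Lemma 4 therefore gives

$$
\sum_v\xi_{p_v}\le Cr+C\sum_{i\in S(\sigma,\sigma')}\rho_i .
$$

This bound is the same for all terms, and there are at most $C^r$ terms. Taking $\zeta_i=C\rho_i$ proves (8) and (9). ∎

## V. Conclusion

The factorial number of shortest paths does not produce factorial growth of the FA amplitudes. The exponential upper bound suggested by the numerics of Ref. [5] for one pair of states in short chains holds for all pairs, in every dimension and at any interaction strength. In $d\ge2$, it follows that the FA criterion cannot reproduce the unbounded drift of the critical field predicted by avalanche theory [13,14].

There is one setting in which the bound is a statement about exact eigenvectors. In an open box, keep only the hops in the positive coordinate directions, as in a fully asymmetric Hatano–Nelson model. Every allowed hop raises the sum of the coordinates of the up spins by one. The allowed paths between two configurations joined by such hops are therefore exactly the shortest ones. The amplitudes (2) then solve the right eigenvalue equation with eigenvalue $E(\sigma)$. So (8) holds for a complete set of eigenvectors of this interacting non-Hermitian model, normalized to have component one on $\sigma$.

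Our constants are far from optimal. We have not proved that $Z_r$ converges, nor determined the numerical value of $h_c$. For the Hermitian model, the main open problem is to control paths that return to earlier configurations. For those paths (4) fails and the energy denominators must be renormalized.

## Appendix A: Proof of Lemma 3

A *description based at site $i$* consists of the following data.

1. A rooted plane tree of $n$ cells, each with at most $D$ children. One cell is distinguished and has position $i$.
2. For each cell, a size $\ell\ge1$, an integer $b$ with $|b|\le4d\ell$, and the displacements to its child cells, each of length at most $3\ell$.
3. For each cell, a tour from its position, and an integer vector $a$ supported on that tour.
4. For each cell, whether the set of cells in its subtree is selected, and whether the complement of that set is selected.

The mass $M$ of the description is the sum of the costs (11), computed with the listed tours. Each selected set defines an affine form $y_j=a_j\cdot\mathbf h+(\Delta/2)b_j$, by summing over its cells.

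We retain only descriptions that lie in $\Lambda$ and whose selected vectors $a_j$ are linearly independent. Every situation in Lemma 3 gives such a description, based at $p_v$ and with mass $M(Q)$.

Sum $e^{-\beta_0c}$ over the data of a single cell. The result is at most

$$
\sum_{\ell\ge1}C\ell^{C}e^{-\beta_0\sqrt\ell}\ 
\sum_{k\ge0}\Big(\sum_{q\in\mathbb Z^d}e^{-\beta_0(1+|q|)^{1/4}}\sum_{z\in\mathbb Z}e^{-\beta_0\sqrt{|z|}}\Big)^k ,
$$

which is at most one for a large $\beta_0(d)$. The choices in items 1 and 4 number at most $n16^n$, and $n\le M$.

Hence, for each integer $m\ge1$, at most $e^{Cm}$ descriptions based at $i$ have $M\le m$. They involve only fields within distance $R_m=Cm^4$ of $i$.

Any $k$ independent integer vectors have a $k\times k$ minor of modulus at least one. Conditioning on the fields outside this minor shows that the corresponding forms have joint density at most $(2h)^{-k}$.

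The function $g(y)=\max(\sqrt{h/|y|}-1,0)$ has integral $2h$. Expanding the product below therefore gives

$$
\Big\langle\exp\Big(\tfrac12\sum_j\ln_+\frac h{|y_j|}\Big)\Big\rangle
=\Big\langle\prod_j\big(1+g(y_j)\big)\Big\rangle\le2^{n},
$$

where we used that at most $n$ of the forms can be independent.

Let $\xi_i^{(m)}$ be the maximum of zero and of the quantities

$$
\sum_j\ln_+\frac h{|y_j|}-\beta M
$$

over descriptions based at $i$ with $m-1<M\le m$. Since $M\ge1$, these descriptions have $M\ge m/2$. For sufficiently large $\beta(d)$, Markov's inequality and a union bound give

$$
\mathbb P\big(\xi_i^{(m)}>u\big)\le e^{Cm}\,2^m\,e^{-\beta m/4-u/2}\le e^{-m-u/2},\qquad u\ge0 .
\tag{A1}
$$

Thus $\xi_i=\sup_m\xi_i^{(m)}$ is almost surely finite, and (12) holds by construction. ∎

## Appendix B: Proof of Lemma 4

The argument is of the type used for greedy lattice animals [21]. For an integer $k\ge1$, call a site $j$ *$k$-bad* if $\xi_j^{(m)}>k-m$ for some $1\le m\le k$. This event depends only on fields within distance $R_k$ of $j$. By (A1), its probability is at most $2e^{-k/2}$.

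If $u<\xi_j^{(m)}\le u+1$ for an integer $u\ge0$, then $j$ is $(m+u)$-bad. Consequently

$$
\xi_j\le\sum_{k\ge1}k\,\mathbf 1[j\text{ is }k\text{-bad}].
\tag{B1}
$$

Let $A_{n,k}(i)$ be the event that some self-avoiding walk from $i$, with at most $n$ sites, contains more than $n/k^3$ sites that are $k$-bad. On this event we can choose

$$
\nu=\Big\lceil\frac{n}{k^3(4R_k+1)^d}\Big\rceil
$$

of these sites at mutual distances greater than $2R_k$. In their order along the walk, starting from $i$, their successive distances add up to at most $n$.

With $\theta=\nu/n\le1$, the number of such sequences is at most

$$
e^{\theta n}\Big(\sum_{q\in\mathbb Z^d}e^{-\theta|q|}\Big)^\nu\le\big[e(3n/\nu)^d\big]^\nu\le(Ck^C)^\nu .
$$

The chosen sites are bad independently. So for $k\ge k_0(d)$,

$$
\mathbb P\big(A_{n,k}(i)\big)\le\big(2Ck^Ce^{-k/2}\big)^\nu\le e^{-k\nu/4}\le\exp\Big(-\frac k8-\frac{n^{1/(4d+3)}}{C}\Big).
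\tag{B2}
$$

The last step uses $\nu\ge1$ and $n\le C(k\nu)^{4d+3}$.

Define

$$
\rho_i=\sum_{n\ge1}\sum_{k\ge k_0}n\,\mathbf 1[A_{n,k}(i)] .
$$

By (B2), $\langle\rho_i\rangle\le C$. The event $A_{n,k}(i)$ depends only on fields within distance $n+R_k$ of $i$. Hence

$$
\operatorname{Var}\Big(\sum_{i\in S}\mathbf 1[A_{n,k}(i)]\Big)\le|S|\,\big(4n+4R_k+1\big)^d\,\max_i\mathbb P\big(A_{n,k}(i)\big).
$$

The triangle inequality for standard deviations, together with (B2), gives $\operatorname{Var}\big(\sum_{i\in S}\rho_i\big)\le C|S|$.

Finally, let $\gamma$ be a self-avoiding walk of $\ell$ sites from $i$, and put $n=\ell+\rho_i$. Since $n>\rho_i$, no event $A_{n,k}(i)$ with $k\ge k_0$ occurs. By (B1),

$$
\sum_{j\in\gamma}\xi_j\le k_0^2\,\ell+\sum_{k\ge k_0}\frac n{k^2}\le C(\ell+\rho_i).\qquad ∎
$$
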